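\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{Upper and Lower Bounds for Randomized Online Routing\\ on Arbitrary Triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a triangulation of $n$ points in the plane, with edges weighted by
their Euclidean length. A message must travel from a vertex $s$ to a vertex $t$,
and it learns the neighbors of a vertex only by visiting it. A routing algorithm
has \emph{competitive ratio} $c$ if the expected distance traveled is at most
$c$ times the length of a shortest path from $s$ to $t$. Constant ratios are
known for Delaunay triangulations. For arbitrary triangulations, deterministic
algorithms have ratio $\Omega(\sqrt n)$, and the best known algorithm has
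ratio $O(n)$.

We show that a sublinear ratio is possible. We give a randomized $1$-local
algorithm with competitive ratio $O(\sqrt n\log^2 n)$ on every triangulation.
The algorithm does not need to know $n$, but it stores the edges it has explored.

We also show that every randomized $1$-local algorithm has competitive ratio
$\Omega(n^{1/7})$, however much memory it uses. Hence the optimal randomized
ratio is polynomial in $n$, with an exponent between $1/7$ and $1/2$.
\end{abstract}

\section{Introduction}

Finding a short route without a map is a basic task in robotics and in
communication networks. The network is often a \emph{geometric graph}: its
vertices are points in the plane, and its edges are segments weighted by their
length. In this paper the graph is a \emph{triangulation}, that is, a plane
geometric graph whose bounded faces are triangles and cover the convex hull of
its $n$ vertices.

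A message starts at a vertex $s$ and knows the coordinates of its destination
$t$. An \emph{online} routing algorithm is \emph{$1$-local} if all that the
message learns at a vertex is the coordinates of this vertex and of its
neighbors. The message may remember what it has seen. The algorithm has
\emph{competitive ratio} $c$ if the distance traveled is at most $c$ times the
length of a shortest path from $s$ to $t$ in the graph. For a randomized
algorithm we take the expected distance, and the graph is fixed before the
random choices are made.

Special triangulations admit constant ratios. Chew~\cite{Chew} obtained one for
the $L_1$-Delaunay triangulation. Bose and Morin~\cite{BM} did so for all
triangulations with the diamond property, which include the Delaunay, greedy and
minimum-weight triangulations. Bonichon et al.~\cite{BBDPR} adapted Chew's
algorithm to the Delaunay triangulation and proved a ratio of $5.90$, which was
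later lowered to $3.56$~\cite{BBDDHS}. All these algorithms work with the
triangles that meet the segment $[st]$.

Much less is known for arbitrary triangulations. Bose et al.~\cite{BBC} proved
that no deterministic algorithm has ratio $o(\sqrt n)$; an analogous bound for
navigation among obstacles is due to Papadimitriou and Yannakakis~\cite{PY}.
Bose, Korman, van Renssen and Verdonschot~\cite{BKRV} gave a deterministic
algorithm with ratio $O(n)$ and constant memory. They also showed that a linear
ratio is unavoidable for an algorithm that keeps to the triangles meeting $[st]$.
This leaves open whether any online algorithm has a sublinear ratio on all
triangulations. To our knowledge none was known, even with randomization and
unbounded memory.

We answer this question with a randomized algorithm of ratio
$O(\sqrt n\log^2 n)$ (Theorem~\ref{thm:main}). We also prove that randomization
cannot give a constant or polylogarithmic ratio: there is a lower bound of
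$\Omega(n^{1/7})$ (Theorem~\ref{thm:lower}). Table~\ref{ta:results} summarizes
the situation. We do not determine the optimal exponent. The $\Omega(\sqrt n)$
bound applies only to deterministic algorithms, and we have not derandomized
ours. Our message may also carry $\Theta(n)$ words.

Our analysis resembles that of Chew's algorithm in~\cite{BBDPR}. There the
message meets triangles in their order along a fixed direction, and its sideways
movement is charged to forward progress and to a potential that telescopes. We
use a similar charging for paths that advance in a random direction. As there are no
empty circles to limit sideways movement, our potential is an area,
associated with the region in which $t$ is known to lie. Our lower bound, like
those of~\cite{BBDPR}, places points densely on curves and uses instances that
cannot be told apart locally.

Several other ingredients have precedents in the work of Blum, Raghavan and
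Schieber~\cite{BRS} on navigation among obstacles: greedy paths in a random
direction, searching between monotone paths, balancing short detours against
repeated sweeps, and concentric rings that are expensive to cross. Their bounds,
like that of Berman and Karpinski~\cite{BK} for reaching a line among convex
obstacles, are stated in terms of distance and assume that obstacles have at least
unit width, so they do not apply to triangulations. We also use the classical
way of making a polygon monotone by removing its cusps~\cite[Chapter~3]{dBCKO}.

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|}
\hline
\textbf{Competitive ratio} & \textbf{deterministic} & \textbf{randomized}\\
\hline\hline
upper bound & $O(n)$~\cite{BKRV} & $O(\sqrt n\log^2 n)$ (Thm~\ref{thm:main})\\
\hline
lower bound & $\Omega(\sqrt n)$~\cite{BBC} & $\Omega(n^{1/7})$ (Thm~\ref{thm:lower})\\
\hline
\end{tabular}
\caption{Bounds for $1$-local routing on arbitrary triangulations with $n$
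vertices.\label{ta:results}}
\end{table}

\section{The Routing Algorithm}
\label{sec:algo}

Let $G$ be the triangulation and let $d$ be the length of a shortest path from
$s$ to $t\neq s$. From each vertex on the boundary of the convex hull, draw the
ray that bisects its exterior angle. A vertex can compute its ray from its
neighbors. The rays are pairwise disjoint and are never traversed. Once they are
added, every face is convex and has three sides, and every angle at a vertex is
less than $\pi$.

\paragraph{Attempts.}
The algorithm makes a sequence of \emph{attempts}. An attempt has two parameters:
a guess $\Lambda$ for $d$ and a guess $k$ for $\sqrt n$. It stops as soon as the
message visits $t$. It can also end in a \emph{timeout} or an \emph{overflow},
defined below, and then the message returns to $s$ along a simple path of explored
edges. Initially $\Lambda=|[st]|$ and $k=1$. After an overflow we double $k$.
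After a timeout we double $\Lambda$ and reset $k$ to $1$.

We now describe one attempt. Let $b=\Lambda/k$. Choose orthogonal axes with
origin $s$, rotated by a uniformly random angle. Let $D$ be the open disk with
center $s$ and a radius chosen uniformly in $[\Lambda,2\Lambda]$. With probability
one, no edge or ray is parallel to an axis, no vertex lies on $\partial D$, and
$t\in D$. Throughout, $z$ stands for one of the coordinates $x,-x,y,-y$. Every
vertex has an edge or a ray along which $z$ increases.

If an edge or ray starts at a vertex of $D$ and leaves $D$, its part in $D$ is
called a \emph{stub}. An edge of $G$ is \emph{flat} if its extent in $x$ or its
extent in $y$ is at most $4b$.

\paragraph{The explored graph.}
The message maintains a connected graph $X$ made of edges inside $D$ and of
stubs. An edge is added to $X$ by traversing it. A stub is added without moving.
Initially $X$ consists of a $y$-increasing path and a $y$-decreasing path from
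$s$, each continued until it ends with a stub.

Let $K$ be the component of $D\setminus X$ that contains $t$. It can only shrink.
Since $X\cup\partial D$ is connected, $K$ is simply connected. Its boundary is
traced by a walk in $X$, which we call the \emph{border}, and at most one arc of
$\partial D$. Indeed, a curve in $K$ joining two such arcs would disconnect $X$.
Stubs occur only at the two ends of the border, so the message can move along the
border between any two of its vertices.

A \emph{corner} is a sector at a vertex of $X$, between two consecutive edges or
stubs of $X$, that lies in $K$. A corner is a \emph{$z$-cusp} if it contains all
directions in which $z$ increases. An \emph{exit} is a directed edge or stub that
is not in $X$, starts at a vertex of $X$, and lies in $K$ apart from its ends.
Each exit has a \emph{position} on the border, exits in the same corner being
ordered by angle. Every $z$-cusp contains a $z$-increasing exit.

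To \emph{cut} along a $z$-increasing exit, the message follows it and keeps taking
$z$-increasing edges until it reaches a vertex of $X$ or chooses a stub. The
resulting path, called a \emph{cut}, is added to $X$. It splits $K$ into two
parts, and the part that contains $t$ is the new $K$.

\paragraph{Lists and sweeps.}
A \emph{level function} for $z$ is a nondecreasing function $\lambda$ of $z$ such
that $\lambda(p)\ge\lambda(q)$ implies $z(p)\ge z(q)-b$. A \emph{list} is a
sequence of exits, in their order along a subwalk of the border, each of which ends
at a strictly higher level than it starts. The level of an exit is the level of its
starting vertex. A member is deleted from the list when it ceases to be an exit.
The list is \emph{good} if, for any two consecutive members, no point of the border
between them has a higher level than both.

A \emph{sweep} of a nonempty good list proceeds as follows.
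\begin{itemize}
\item Move along the border to the median member $m$, and cut along it.
\item While the list has members both before and after the place of $m$, do the
following. If the last cut ended later on the border than it started, move forward
along the border to the first remaining member. Otherwise move backward to the
first remaining member. Cut along that member.
\end{itemize}
To \emph{clear} a list is to sweep it repeatedly until it is empty.

\paragraph{Rounds.}
The attempt runs in rounds $i=1,2,\dots$. In round $i$, the \emph{row} of a point
$p$ is the integer $\lfloor y(p)/b+i/2\rfloor$. A round has four steps.
\begin{enumerate}
\item Let $K_0$ be the current region. As long as some edge or stub in $K_0$ has an
endpoint in $X$ and lies within a single row, add it to $X$. This is done by a
depth-first search of these edges and of the border of $K_0$, after which the
message moves to the new border.
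\item Split the border into at most three walks along which the row is monotone. On
each walk, the exits that end in a higher row form one list, with the row as level.
The exits that end in a lower row form another, with minus the row as level. Clear
all these lists.
\item Split the border into at most three $y$-monotone walks. For each walk and each
$z\in\{x,-x\}$, choose one $z$-increasing exit in every $z$-cusp of the walk. These
exits form a list with level $z$. Clear all these lists.
\item Do the same as in Step~3 with $x$ and $y$ exchanged.
\end{enumerate}
A \emph{timeout} occurs when $2k+2$ rounds have been completed. An \emph{overflow}
occurs as soon as the flat edges of $X$ have total length more than $96k\Lambda$.

The algorithm is $1$-local: all vertices of $X$ have been visited, so the message
knows $K$ and all exits. We check in the next section that every step can be
carried out.

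\section{Competitive Ratio}
\label{sec:ratio}

This section is devoted to our main result.

\begin{theorem}
\label{thm:main}
On every triangulation with $n$ vertices, the algorithm of Section~\ref{sec:algo}
reaches $t$ with probability one and has competitive ratio $O(\sqrt n\log^2 n)$.
\end{theorem}

\subsection{Preliminaries}

We call $K$ \emph{$y$-monotone} if its intersection with every horizontal line is
an interval, possibly empty. Its boundary then consists of a left chain and a right
chain, both $y$-monotone. We define \emph{$x$-monotone} in the same way with
vertical lines. The following fact is standard, and it also holds with $x$ and $y$
exchanged.

\begin{lemma}
\label{lem:cusp}
If $K$ has no $y$-cusp and no $(-y)$-cusp, then $K$ is $y$-monotone.
\end{lemma}

\begin{proof}
Suppose that $K\cap\ell$ is disconnected for a horizontal line $\ell$. Since $K$ is
open and connected, some simple polygonal path $P$ in $K$ joins two components of
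$K\cap\ell$ and otherwise stays on one side of $\ell$, say above. The closed region
bounded by $P$ and $\ell$ lies in $D$ and meets $X$. A highest point of $X$ in this
region is a vertex with no upward edge or stub in $X$. The vertical segment above
it reaches $P$ without meeting $X$. Thus $K$ has a $y$-cusp at this vertex.
\end{proof}

\subsection{Sweeps and Rounds}

The analysis rests on the next lemma. It says that a sweep disposes of half of a
list without ever going back to a lower level.

\begin{lemma}
\label{lem:key}
Consider a good list whose level function $\lambda$ belongs to the coordinate $z$.
\begin{enumerate}
\item[(a)] The list is still good after any cut along which $z$ is increasing or
decreasing.
\item[(b)] A sweep of the list is well defined and leaves at most half of its
members.
\item[(c)] If a sweep adds the edge $uv$ to $X$ and later adds the edge $u'v'$, both
directed as traversed, then $\lambda(u')\ge\lambda(v)$.
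\item[(d)] A sweep traverses each edge at most five times. It traverses only edges
that it adds to $X$ and edges of the current border.
\end{enumerate}
\end{lemma}

We prove Lemma~\ref{lem:key} in Section~\ref{sec:keyproof}, and first derive
Theorem~\ref{thm:main} from it. All cuts made during one step are monotone in the
same axis. By~(a), lists that are good at the start of a step remain good
throughout it. A list has $O(n)$ members, so by~(b) a round contains $O(\log n)$
sweeps.

\begin{lemma}
\label{lem:round}
In every round, the required splittings of the border exist and all lists are good.
The region $K$ is $y$-monotone after Steps~2 and~4, and $x$-monotone after Step~3.
After Step~2, no vertex that was in $X$ at the end of Step~1 has an exit.
\end{lemma}

\begin{proof}
The initial region is $y$-monotone by Lemma~\ref{lem:cusp}. So we may assume by
induction that $K_0$ is $y$-monotone.

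\emph{Steps 1 and 2.} After Step~1, the boundary of $K$ consists of pieces of the
boundary of $K_0$, in their original cyclic order, and of walks on newly added edges
and stubs. Each of these walks stays in one row. Around $K_0$, the row rises from
its minimum to its maximum and then falls back. The same is therefore true around
$K$. Removing the arc of $\partial D$, if there is one, leaves at most three walks
along which the row is monotone. Any list on such a walk is good.

After Step~1 every exit leaves its row, so it belongs to one of the lists. Hence,
after Step~2, the vertices that were in $X$ after Step~1 have no exit, and in
particular no cusp. Every other vertex of $X$ is an inner vertex of a $y$-monotone
cut, so it has both an upward and a downward edge or stub in $X$. By
Lemma~\ref{lem:cusp}, $K$ is $y$-monotone.

\emph{Steps 3 and 4.} Since $K$ is $y$-monotone, the border splits into at most three
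walks, each contained in the left chain or in the right chain. At an inner vertex of
the left chain, the corner contains the direction $+x$ and not the direction $-x$.
On the right chain it is the other way round. The corners at the top and the bottom
of $K$ are not cusps. So the $x$-cusps are exactly the inner vertices of the left
chain at which $x$ has a local maximum. Between two consecutive $x$-cusps of a walk,
$x$ is thus largest at one of the two ends, and the list is good. The same argument
applies to $-x$.

Suppose that a $z$-cusp with $z\in\{x,-x\}$ exists after Step~3. It is not at an inner
vertex of a cut of this step. So it is contained in a corner that was a $z$-cusp
before the step. It then contains the exit chosen in that corner, although the lists
are empty. This is a contradiction, so $K$ is $x$-monotone. Step~4 is symmetric.
\end{proof}

\begin{lemma}
\label{lem:timeout}
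An attempt with $\Lambda\ge d$ does not end in a timeout.
\end{lemma}

\begin{proof}
Let $\gamma$ be a shortest path from $s$ to $t$. It lies in $D$. As long as $t$ has
not been visited, the part of $\gamma$ after its last vertex in $X$ lies in $K$, and
therefore begins with an exit. Let $g_i$ be this exit at the end of Step~1 of round
$i$. Its endpoints are in different rows, so $g_i$ meets a line $y=jb/2$ with
$j\equiv i\pmod 2$. After Step~2, the starting vertex of $g_i$ has no exit, so the last
vertex of $\gamma$ in $X$ has moved forward.

Thus, if $r$ rounds are completed, $g_1,\dots,g_r$ are distinct edges that occur in
this order on $\gamma$. The lines met by $g_i$ and $g_{i+1}$ are at least $b/2$ apart.
Hence $(r-1)b/2\le d\le kb$, which gives $r\le 2k+1$.
\end{proof}

\begin{lemma}
\label{lem:reuse}
An attempt traverses each edge $O(\log n)$ times.
\end{lemma}

\begin{proof}
We claim that an edge $uv$ that is in $X$ after Step~1 of some round is not on the
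border after Step~2 of this round. Suppose it is. Let $f$ be a face of $G$, extended by
the rays, that is incident to $uv$ and such that $f\cap D\subseteq K$. Each of the two
other sides of $f$ starts at $u$ or at $v$. By Lemma~\ref{lem:round} neither is an
exit, so both are in $X$, as edges or as stubs. Then $K=f\cap D$. This is impossible,
because the open face $f$ does not contain the vertex $t$.

An edge that has left the border never returns to it. So each edge is used during at
most two consecutive rounds. In a round it is traversed $O(1)$ times in Step~1, and at
most five times in each of the $O(\log n)$ sweeps. Building the initial paths and
returning to $s$ add $O(1)$ traversals.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

It remains to bound the total length of the edges of $X$. The flat edges are
controlled by the overflow rule, and the others by a potential.

For a region $K\subseteq D$, let $w_K(\xi)$ be the length of the smallest interval that
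contains the intersection of $K$ with the line $x=\xi$, or $0$ if this intersection is
empty. Define
\[
\Phi(K)=\int w_K(\xi)\,d\xi .
\]
The value $\Phi(K)$ does not increase when $K$ shrinks, and
$0\le\Phi(K)\le\Phi(D)\le16\Lambda^2$.

\begin{lemma}
\label{lem:potential}
Consider a sweep whose level function belongs to $y$ or $-y$. Let $K^-$ be the region
when the sweep starts. Let $K^+$ be the region at the next end of Step~3, or the empty
set if the attempt ends before that. The edges added by the sweep that are not flat
have total length at most
\begin{equation}
\label{eq:potential}
24\Lambda+\frac2b\bigl(\Phi(K^-)-\Phi(K^+)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
By symmetry, assume that the level function belongs to $y$. Each edge under
consideration rises by more than $4b$, so its upper half starts more than $2b$ above
its lower endpoint. By Lemma~\ref{lem:key}(c), this lower endpoint is at most $b$ below
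the upper endpoint of any earlier edge of the sweep. Hence the $y$-ranges of the upper
halves are disjoint, and any two of them are more than $b$ apart. Since $D$ has
diameter at most $4\Lambda$, the extents in $y$ of the edges add up to at most
$8\Lambda$.

Let $c(\xi)$ be the number of upper halves whose interior meets the line $x=\xi$. The
crossing points lie in $K^-$ but not in $K^+$, and consecutive ones are more than $b$
apart. By Lemma~\ref{lem:round}, $K^+$ meets the line in a single interval, possibly
empty. This interval meets at most one of the gaps between consecutive crossing points.
Therefore
\[
(c(\xi)-2)\,b\le w_{K^-}(\xi)-w_{K^+}(\xi).
\]
The extents in $x$ of the edges add up to $2\int c(\xi)\,d\xi$, where $\xi$ ranges over
an interval of length at most $4\Lambda$. This is at most
$16\Lambda+\frac2b(\Phi(K^-)-\Phi(K^+))$. The length of an edge is at most the sum of its
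two extents, which gives~\eqref{eq:potential}.
\end{proof}

The same proof applies to each of the two initial paths, with $K^-=D$. It also applies to
the sweeps of Step~3, if we define the potential with horizontal lines and take $K^+$ at
the end of Step~4.

\begin{lemma}
\label{lem:attempt}
In any attempt, the message travels a distance $O(k\Lambda\log^2 n)$.
\end{lemma}

\begin{proof}
By the overflow rule, the flat edges of $X$ have total length at most
$96k\Lambda+4\Lambda$. All edges added in Step~1 are flat. So every other edge of $X$ is
on an initial path or is added by one of the $O(k\log n)$ sweeps.

We sum~\eqref{eq:potential} over these paths and sweeps. The time interval from $K^-$ to
$K^+$ lies within two consecutive rounds, so any moment belongs to $O(\log n)$ of these
intervals. Each of the two potentials is nonincreasing and drops by at most
$16\Lambda^2$ in total, including a final drop to $0$ when the attempt ends. The sum is
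therefore
\[
O(k\log n)\cdot\Lambda+O(\log n)\cdot\Lambda^2/b=O(k\Lambda\log n).
\]
Lemma~\ref{lem:reuse} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider an edge of length $\ell$. Over the random rotation, its extent in $y$ is at most
$4b$ with probability $\frac2\pi\arcsin\min(1,4b/\ell)\le4b/\ell$, and likewise for $x$.
Since $G$ has fewer than $3n$ edges, the expected total length of all its flat edges is at
most $24nb=24n\Lambda/k$. By Markov's inequality, an attempt with $k\ge\sqrt n$ overflows
with probability at most $1/4$.

Fix a value of $\Lambda$ reached by the algorithm, and let $k_0$ be the least power of two
with $k_0\ge\sqrt n$. The attempts use independent random choices, so the attempt with
$k=2^jk_0$ takes place with probability at most $4^{-j}$. By Lemma~\ref{lem:attempt}, the
expected distance traveled with this value of $\Lambda$ is
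\[
O(\Lambda\log^2 n)\cdot\Bigl(k_0+\sum_{j\ge0}4^{-j}\,2^jk_0\Bigr)
=O(\Lambda\sqrt n\log^2 n).
\]
With probability one, some attempt with this value of $\Lambda$ does not overflow. If
$\Lambda\ge d$, this attempt reaches $t$ by Lemma~\ref{lem:timeout}. The values of
$\Lambda$ start at $|[st]|\le d$ and double, so they add up to less than $4d$. The
expected total distance is $O(d\sqrt n\log^2 n)$.
\end{proof}

\subsection{Proof of the Key Lemma}
\label{sec:keyproof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
For members $a$ and $c$ of the list, with $a$ before $c$, let $W(a,c)$ be the part of the
border between their positions. The two ends of a cut also have positions on the boundary
of $K$. They divide this boundary into two arcs, one for each of the two parts into which
the cut splits $K$. We use the following observation twice.

\begin{itemize}
\item[$(*)$] Let $\mu$ be the highest level on $W(a,c)$. Then some member positioned on
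$W(a,c)$, ends included, has level $\mu$. Moreover, let $C$ be a $z$-monotone cut with both
ends on $W(a,c)$. Then all points of $C$ have level at most $\mu$, and every member
positioned between the ends of $C$, these included, has level less than $\mu$.
\end{itemize}

The first assertion holds because the list is good. The cut is monotone, so its highest
level is attained at one of its ends and is at most $\mu$. Let $K'$ be the part of $K$
bounded by $C$ and by the piece of $W(a,c)$ between its ends. The maximum of $z$ on the
closure of $K'$ is attained on the boundary, so all points of this closure have level at
most $\mu$. A member positioned between the ends of $C$ lies in this closure, and it ends
at a higher level than it starts. Its level is thus less than $\mu$. This proves~$(*)$.

\medskip\noindent
\emph{Proof of (a).} Let $a$ and $c$ be consecutive among the members that remain after the
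cut $C$, and consider $W(a,c)$ before the cut. It is impossible that exactly one end of $C$
lies on $W(a,c)$, since $C$ would then separate $a$ from $c$. If no end lies on $W(a,c)$,
then this walk and all members on it are unaffected. So $a$ and $c$ were already
consecutive, and there is nothing to prove.

Suppose that both ends lie on $W(a,c)$. The members strictly between $a$ and $c$ have been
deleted, so they are positioned between the ends of $C$. By~$(*)$, none of them has level
$\mu$, and hence $\mu=\max(\lambda(a),\lambda(c))$. The new border between $a$ and $c$
consists of $C$ and pieces of $W(a,c)$. All its points have level at most $\mu$, as required.

\medskip\noindent
\emph{Proof of (b) and (c).} Suppose that the sweep has just made a cut $C$ along a member
$e$, and that members remain on both sides of the place of the median $m$. Let $a$ and $c$
be the nearest ones. No remaining member lies between $e$ and $m$, so $e$ was between $a$
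and $c$. As in the proof of~(a), both ends of $C$ lie on $W(a,c)$. Thus the next move of the
sweep is well defined.

By symmetry, assume that $C$ ends later on the border than it starts, so that the next member
is $c$. Apply~$(*)$ to $W(e,c)$, taken before the cut. All members on this walk other than $c$
are positioned between the ends of $C$. Hence the highest level on it is $\lambda(c)$. We
obtain:
\begin{equation}
\label{eq:levels}
\text{the cut $C$ and the walk from its end to $c$ have level at most $\lambda(c)$.}
\end{equation}
The level does not decrease along a cut of the sweep, so~\eqref{eq:levels} implies~(c). Each cut
deletes at least one member, so the sweep stops. At that point all remaining members are on one
side of $m$, which proves~(b).

\medskip\noindent
\emph{Proof of (d).} The border uses each of the two sides of an edge at most once. So the
initial move to $m$ traverses an edge at most twice, and the cuts traverse it at most once. It
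suffices to show that the moves between cuts use each side of an edge at most once.

We maintain the following invariant whenever the message arrives at the next member $e$.
Whatever remains on the border of the earlier cuts of the sweep, and of the moves between them,
forms a single subwalk $J$. This subwalk ends at the position of $e$, contains no other member,
and has level at most $\lambda(e)$. Initially $J$ is trivial.

The cut along $e$ ends at a level higher than $\lambda(e)$, hence not on $J$. Suppose that the
sweep continues. If the cut ends on the same side of $e$ as $J$, then $J$ lies between its two
ends and leaves the border. Otherwise the next move leads away from $J$. In both cases the move
uses no part of $J$. The new subwalk consists of $J$, if it remains, followed by the cut and the
move. By~\eqref{eq:levels} it satisfies the invariant.
\end{proof}

\section{Lower Bounds}
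\label{sec:lower}

The $\Omega(\sqrt n)$ bound of~\cite{BBC} builds the triangulation in response to the moves of a
deterministic algorithm, so it does not apply to randomized ones. We give a construction that
does. It surrounds $s$ by a flower-shaped band that is expensive to cross, except at the tip of
one petal.

\begin{theorem}
\label{thm:lower}
Every randomized $1$-local routing algorithm has competitive ratio $\Omega(n^{1/7})$ on
triangulations with at most $n$ vertices, regardless of the memory it uses.
\end{theorem}

\begin{proof}
Let $k\ge4$ be even, and set
\[
\alpha=\frac{\pi}{k^3},\qquad \delta=(k\alpha)^2,\qquad
T=2\left\lfloor\frac1{4\delta}\right\rfloor,\qquad u(\theta)=2+\cos k\theta .
\]
Then $\delta<0.04$ and $1/(3\delta)\le T\le1/(2\delta)$, so $(1+\delta)^T<1.65$. Let $s$ be the
origin, and let $R_i$ be the ray from $s$ at angle $i\alpha$, with $i$ taken modulo $2k^3$. For
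$0\le j\le T$ and $i\equiv j\pmod2$, place a vertex $p_{i,j}$ on $R_i$ at distance
$(1+\delta)^j/u(i\alpha)$ from $s$. The edges $p_{i,j}p_{i+2,j}$ form a polygon, which we call
\emph{layer} $j$. Add the \emph{cross edges} $p_{i,j}p_{i\pm1,j+1}$ for $j<T$, and join $s$ to all
vertices of layer $0$.

We check that this graph is plane. Let $\theta=i\alpha$. The edge $p_{i-1,j}p_{i+1,j}$ meets $R_i$
at distance $(1+\delta)^j/(\rho\,u(\theta))$ from $s$, where
\[
\rho=\frac{u(\theta-\alpha)+u(\theta+\alpha)}{2u(\theta)\cos\alpha}
=\frac{2+\cos k\theta\cos k\alpha}{u(\theta)\cos\alpha}.
\]
Since $u\ge1$, $1-\cos k\alpha\le\delta/2$ and $1\le1/\cos\alpha\le1+\delta/4$, we have
\[
\frac1{1+\delta}<1-\frac\delta2\le\rho\le
\Bigl(1+\frac\delta2\Bigr)\Bigl(1+\frac\delta4\Bigr)<1+\delta .
\]
So every ray meets the layers in increasing order. The cross edges therefore divide the region
between two consecutive layers into triangles. Triangulate the region between layer $T$ and the
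boundary of the convex hull arbitrarily, and call the result $G$. It has $1+(T+1)k^3=\Theta(k^7)$
vertices.

For $0\le h<k$, let $i_h=(2h+1)k^2$, an even number. We have $u(i_h\alpha)=1$, so $p_{i_h,T}$ is a
farthest vertex from $s$ and lies on the boundary of the convex hull. Let $t=p_{i_0,T}$. Obtain
$G_h$ from $G$ by replacing, for each odd $j<T$, the edge $p_{i_h-1,j}\,p_{i_h+1,j}$ by the edge
$p_{i_h,j-1}\,p_{i_h,j+1}$ that crosses it. These flips take place in disjoint quadrilaterals, so
$G_h$ is a triangulation. In $G_h$ one can follow $R_{i_h}$ from $s$ to layer $T$, and then follow
the convex hull to $t$. This path has length at most $1.65(1+\pi)<7$.

Let $V_h$ be the set of vertices other than $s$ on $R_{i_h-1}$, $R_{i_h}$ and $R_{i_h+1}$. A vertex
outside $V_h$ has the same neighbors in $G$ and in $G_h$. Every vertex of $V_h$ is at distance at
least $1/(1+\delta/2)>0.95$ from $s$.

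Fix the random choices of the algorithm and run it on $G$. Let $P$ be the longest initial part of
its walk that has length at most $k/40$. All vertices other than $s$ are at distance at least $1/3$
from $s$, so each cross edge has length at least $\frac23\sin(\alpha/2)\ge\alpha/4$. Reaching layer
$T$ thus costs at least
\[
\frac{T\alpha}4\ge\frac{\alpha}{12\delta}=\frac{k}{12\pi}>\frac k{40}.
\]
Hence $P$ stays inside layer $T$ and does not visit $t$. To go from one set $V_h$ to another, $P$
must meet a ray $R_i$ for which $i$ is a multiple of $2k^2$. On such a ray $u=3$, so $P$ meets it
within distance $0.55$ of $s$. It follows that $P$ travels at least $0.8$ before its first visit to
any of the sets $V_h$, and at least $0.8$ between visits to two different ones. It visits at most
$k/32$ of them.

If $P$ avoids $V_h$, then on $G_h$ the algorithm also follows $P$ and makes the same next move. It
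therefore travels more than $k/40$. Averaging over $h$ and over the random choices, we find an $h$
for which the expected distance traveled on $G_h$ is at least $\frac{31}{32}\cdot\frac k{40}$. The
competitive ratio on $G_h$ is $\Omega(k)$. Taking the largest $k$ for which $G$ has at most $n$
vertices completes the proof.
\end{proof}

\end{document}
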